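\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Tunnel number degeneration for satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pattern $P$ satisfies $t(P(J))\geq t(J)$ for all knots $J\subset S^3$ if and only if it meets every non-separating sphere in $S^1\times S^2$, where $t$ is the tunnel number. Every other pattern lowers tunnel numbers by arbitrarily large amounts, but never by more than a third. We also disprove, in every positive genus, Schirmer's conjecture on the Heegaard genus of amalgamated $3$-manifolds.
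\end{abstract}

\maketitle

Write $E(K)$ for the exterior of a knot $K\subset S^3$ and $g(M)$ for the Heegaard genus of $M$, so that $t(K)=g(E(K))-1$ is the tunnel number of $K$. A {\em pattern} is a knot $P$ in the solid torus $V$ which is not contained in a ball. Identifying $V$ with a neighborhood of a knot $J$ turns $P$ into the {\em satellite} $P(J)$ with {\em companion} $J$. The bridge number of a satellite is at least that of its companion \cite{schubert}, and it is natural to expect the same of the tunnel number.

This is a case of the problem of how far Heegaard genus can degenerate when two manifolds are glued along an incompressible surface. Examples of degeneration are given in \cite{morimoto}, \cite{liqiu} and \cite{schulweid}, and a general linear lower bound in \cite{schultens}. Schirmer \cite{schirmer} proved that $t(K_1\#K_2)\geq\max\{t(K_1),t(K_2)\}$. He conjectured \cite[Conjecture 4.2]{schirmer} that
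\[
g(M)\geq \max\{g(M_1),g(M_2)\}-g
\]
whenever an incompressible surface of genus $g$ separates $M$ into $M_1$ and $M_2$. He established this for tori when the pieces of a thin generalized Heegaard surface are separating, and identified that hypothesis as the obstacle to treating satellites. Li \cite{li} later showed that $t(P(J))$ is at least the tunnel number of the pattern knot. For the companion, Wang and Zou \cite{wangzou} proved $t(P(J))\geq t(J)$ for cables. When the winding number is non-zero the separation hypothesis is automatic, so Schirmer's argument gives this inequality up to an error of one.

In this paper we decide the companion inequality for every pattern. Regard $P$ as a knot in the double $S^1\times S^2$ of $V$. If it meets every non-separating sphere, then $t(P(J))\geq t(J)$ for all $J$. This covers all patterns of non-zero winding number. If it misses such a sphere, then $t(J)-t(P(J))$ is unbounded above, and can be a definite fraction of $t(J)$. For instance, there are a pattern $P$, knots $J_n$ and a constant $C$ with
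\[
t(P(J_n))\leq 14n+C,\qquad t(J_n)\geq 15n-C.
\]
Thus Schirmer's conjecture already fails for tori in knot exteriors, and we deduce that it fails for every $g\geq1$. We also prove that $t(P(J))\geq\frac23t(J)$ for all $P$ and $J$.

The lower bounds follow Schirmer's idea of replacing one side of a torus by a simpler imitation. We replace the pattern space by a collar, on which we simplify a function on a circle under the guidance of a Reeb graph. The companions in our examples are built from two kinds of pieces strung along the knot, one supplying conjugates of the meridian and one using them as generators. As in \cite{liqiu} and \cite{schulweid}, a handle is saved whenever a supplier is connected to a user. We show that in $E(J)$ these connections behave like disjoint chords of a circle. A non-separating planar surface in the pattern space allows them to cross.

Sections 1 and 2 prove the lower bounds (Theorem 2.7). Section 3 constructs the pieces of the companions, and Section 4 bounds their tunnel numbers from below in terms of non-crossing partitions (Theorem 4.7). Section 5 builds efficient handle decompositions from a planar surface. Section 6 assembles the main result, Theorem 6.1.

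Manifolds are compact and orientable, and $N(\cdot)$ is a closed regular neighborhood. For a surface $F$ we put $\xi(F)=-\chi(F)/2$. The number of critical points, or of handles, of index $k$ is written $c_k$.

\section{Height functions and collars}

\begin{definition}
Let $\partial M$ be a union of tori. A {\em height function} on $M$ is a Morse function $f$ which is locally constant and has no critical points on $\partial M$. Its {\em cost} is $c(f)=\frac12(c_1+c_2-c_0-c_3)$. The cost of the restriction of $f$ to a submanifold is defined by counting only the critical points which lie there.
\end{definition}

\begin{obs}
Since $\chi(M)=0$, we have $c(f)=c_1-c_0$. Reordering handles shows that the least cost of a height function on a connected $M$ is $g(M)-1$. Likewise, a handle decomposition of any connected $3$-manifold gives a Heegaard splitting of genus $c_1-c_0+1$. If a manifold $Q$ is glued on along a subsurface $Q_0\subset\partial Q$, a handle decomposition extends with a number of new handles which depends only on $(Q,Q_0)$, and not on the gluing map.
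\end{obs}

An annulus in a compression body $W$ is {\em horizontal} if its boundary lies in $\partial_+W$, and {\em spanning} if it joins $\partial_+W$ to $\partial_-W$. The following form of thin position is also used in \cite{schirmer} and \cite{li}.

\begin{prop}[\cite{scharthomp}, \cite{scharschul}]
Let $M$ be irreducible with incompressible toral boundary, and let $T\subset M$ be an incompressible torus. There is a generalized Heegaard splitting of $M$, amalgamating to one of minimal genus, such that after an isotopy either $T$ is parallel to a component of a thin surface or of $\partial M$, or $T$ meets the compression bodies in incompressible horizontal and spanning annuli.
\end{prop}

\begin{lem}
In this situation $M$ has a height function $f$ of cost $g(M)-1$, with no critical points on $T$, such that either $f|_T$ is constant, or $T=S^1\times S^1$ and $f(\theta,\varphi)=h(\theta)$ for a Morse function $h$ on $S^1$.
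\end{lem}

\begin{proof}
The first case of Proposition 1.3 is clear. In the second, let $\A$ be a union of annuli as above in a compression body $W$. We allow $W$ to be disconnected and to have ball components. We claim that there is a Morse function running from $\partial_-W$ to $\partial_+W$, with critical points of index $0$ and $1$ only and none on $\A$, whose restriction is regular on each spanning annulus and has one critical circle, of minima, on each horizontal annulus. The Euler characteristic determines $c_1-c_0$ for such a function, so stacking these functions, alternately upside down, proves the lemma.

If all the annuli are spanning, they can be made vertical and disjoint from the $1$-handles. Otherwise some horizontal annulus $A$ has a boundary compressing disk $\Delta$ with interior disjoint from $\A$. (For both facts see \cite[Proposition 1.10]{schirmer}.) The frontier of $N(A\cup\Delta)$ consists of a copy of $A$ and a disk $D$ disjoint from $\A$. After cutting $W$ along $D$, the annulus $A$ is parallel into the positive boundary, through a region which misses the other annuli. Apply induction to the other annuli, place $A$ with one circle of minima in a collar of the positive boundary, and reattach the $1$-handle dual to $D$.
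\end{proof}

\begin{definition}
Suppose $M=M_1\cup_TM_2$ and $f|_T$ is not constant. A critical point of $h$ is {\em rising} or {\em falling} according to the sign of the derivative of $f$ in the direction pointing out of $M_1$. Rising maxima and falling minima are {\em advancing}, and the other critical points are {\em retreating}. The function $h$ with these labels is the {\em profile}.
\end{definition}

We discard $M_2$ and extend $f|_{M_1}$ over successive collars $T\times I$. Each extension changes the profile and adds to the cost.

\begin{lem}
The following extensions exist.
\begin{enumerate}
\item If $b$ is a maximum and $a$ is the higher of two distinct minima adjacent to it, then $a$ and $b$ can be cancelled at a cost of at most $1$. The cost is $0$ if $a$ is advancing. The other labels are unchanged, and $h$ changes arbitrarily little away from the component of $\{h>h(a)\}$ containing $b$. The same holds with $-h$ in place of $h$.
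\item The function can be made constant on the boundary, at a cost of at most the smaller of the number of retreating minima and the number of retreating maxima.
\end{enumerate}
\end{lem}

\begin{proof}
On the collar we use a function $(\theta,\varphi,r)\mapsto h_r(\theta)$. If the critical values of $h_r$ begin by moving as their labels dictate, it joins up with the given function without new critical points. Its own critical points form circles, which occur exactly when a critical value of $h_r$ has velocity zero. When a critical value reverses from advancing to retreating we get a circle of extrema, and when it reverses from retreating to advancing we get a circle of saddles. A perturbation replaces each circle by two critical points of consecutive indices. So the first kind of reversal costs $0$ and the second costs $1$. Critical values which are not involved in a move continue arbitrarily slowly in their present directions.

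For (1), arrange that $a$ and $b$ both fall, which costs $1$ only if $a$ was retreating. Let $b$ fall until it meets $a$ and they cancel. For (2), arrange that all critical values fall, and then move linearly to a very negative constant. The cost is the number of retreating minima. Alternatively, let all critical values rise.
\end{proof}

\section{Reeb graphs}

\begin{conv}
In this section $M=M_1\cup_TM_2$ and $f$ are as in Lemma 1.4, and $M_2$ is the exterior of a link in $S^3$. Until Theorem 2.7 we assume that $f|_T$ is not constant, and that the critical values of $f$ and of $h$ are all distinct.
\end{conv}

Let $\R$ be the Reeb graph of $f|_{M_2}$, whose points are the components of the level sets. Its vertices correspond to critical points of $f$, to critical circles of $f|_T$, and to tori of $\partial M$. An edge $e$ represents a connected surface of genus $g(e)$ with $p(e)$ boundary curves, all essential in $T$. This surface is not a disk, and $\xi(e)=g(e)-1+p(e)/2$. Vertices have valence at most three. At a trivalent vertex one surface is cut into two along a curve, and the two new boundary curves are capped off if the vertex is a critical point of $f$. The circles $\{\theta\}\times S^1$ define a closed path $\gamma:S^1\to\R$.

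\begin{lem}
Either $\R$ is a tree, or it has a single cycle, around which $\gamma$ has degree $\pm1$. In the second case every edge $e$ of the cycle is a non-separating surface with $p(e)$ odd, and $\xi(e)\geq\frac12$.
\end{lem}

\begin{proof}
The map $H_1(M_2)\to H_1(\R)$ is onto, and $H_1(M_2)$ is generated by curves in $\partial M_2$. The boundary tori other than $T$ map to points, so $\gamma$ generates $H_1(\R)$.
\end{proof}

\begin{definition}
If $\R$ has a cycle, direct its edges coherently and direct all other edges toward it. If $\R$ is a tree, direct all edges toward a leaf called the {\em root}. We take the root to be a torus of $\partial M$ if $\partial M_2\neq T$. Otherwise we take a critical point of index $0$, first creating a cancelling pair if necessary. Put $\eta=1$ if the root is a critical point and $\eta=0$ in all other cases.

Every vertex $v$ other than the root has exactly one outgoing edge. We always describe $v$ on the assumption that this edge lies above it; for the other case replace $f$ by $-f$. The vertex is {\em turning} if a second edge $e_v$ lies above it. It is {\em closing} if it is a circle of maxima of $f|_T$.
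\end{definition}

A closing vertex has an edge above it, so it is an advancing maximum. A turning vertex which is a critical circle will be called a {\em turning circle}. It is an advancing minimum, and $\gamma$ runs into $e_v$ on one side of that minimum and into the outgoing edge on the other. For a turning vertex put $s_v=\xi(e_v)$ if it is a circle and $s_v=\xi(e_v)+1$ if it is not. In both cases $s_v\geq0$.

\begin{lem}
Let $h$ have $n$ minima, and let $n'$ be the number of closing vertices. Then, summing over the turning vertices,
\[
n=n'+\sum p(e_v)/2,\qquad \sum s_v\leq c(f|_{M_2})+\eta .
\]
Moreover $c(f|_{M_2})\geq0$.
\end{lem}

\begin{proof}
At each vertex other than the root, take $p$ of the outgoing edge, subtract $p$ of each incoming edge, and add $2p(e_v)$ if the vertex is turning. The result is $-2$ at the $n'$ closing vertices, $2$ at the other $2n-n'$ critical circles, and $0$ elsewhere. The edge at the root has $p=0$, so summing gives the first formula.

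Let $c_v$ be the cost of $v$, which is $\pm\frac12$ at a critical point of $f$ and $0$ otherwise, and consider
\[
c_v+\tfrac12\Big(\sum_{e\text{ incoming}}\xi(e)-\xi(\text{outgoing edge})\Big).
\]
This equals $s_v$ at a turning vertex, $1$ at a non-turning critical point of index $2$, and $0$ at all other vertices. Its sum over the vertices other than the root is $c(f|_{M_2})+\eta$. This proves the second formula, and also the last assertion when there is a cycle. If $\R$ is a tree, direct it instead toward the midpoint of an edge $e$ with $p(e)>0$. The sum becomes $c(f|_{M_2})-\xi(e)$, and $\xi(e)\geq0$.
\end{proof}

\begin{definition}
Orient $S^1$ so that $\gamma$ has degree $+1$ around the cycle, if there is one. Whenever a lift of $\gamma$ to the universal cover of $\R$ crosses the midpoint of an edge backward, it later returns to that midpoint. The arc of $S^1$ between the crossing and the first return is an {\em excursion}. A turning circle $v$ is {\em exposed} if the crossing of the midpoint of $e_v$ next to its critical point is not an endpoint of an excursion. It is {\em bad} if in addition $g(e_v)=0$.
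\end{definition}

Two lifted excursions are nested or disjoint, so each is disjoint from its translates. Hence the excursions are embedded arcs of $S^1$, pairwise nested or disjoint. A crossing which is not an endpoint of an excursion is a forward crossing of an edge of the cycle. It is the first visit of the lift to that midpoint, and it lies in no excursion.

\begin{lem}
If there are $\beta$ bad vertices, then $g(M_1)\leq g(M)+\eta+\beta/2$.
\end{lem}

\begin{proof}
We treat the excursions in turn, innermost first, and reduce each to contain a single critical point. Last we treat the whole circle. Each stage begins with the following cancellations, one for each closing vertex and each unexposed turning circle whose critical point lies in the arc being treated but in no smaller excursion.

Let $b$ be the maximum at a closing vertex. After $b$ the path descends into an incoming edge and begins an excursion, which now contains a single minimum $a$. If the path then climbs back to $b$ itself, these are the only two critical points, and Lemma 1.6(2) finishes at no cost. Otherwise it climbs past the height of $b$. Then $b$ is the lower neighbor of $a$, and they cancel at no cost.

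Let $a$ be the minimum at an unexposed turning circle $v$. Next to $a$ is an excursion across $e_v$, which now contains a single maximum $b$. At the far end of this excursion the path descends past the height of $a$. So $a$ is the higher neighbor of $b$, and again they cancel at no cost.

Each of these moves affects only one smaller excursion and the two adjacent passages through its own vertex, so they do not interfere with one another. If the arc being treated is an excursion, say across an upward edge, its first and last critical points are minima. We cancel its remaining maxima by Lemma 1.6(1), within the excursion. If it is the whole circle, we apply Lemma 1.6(2) instead. The cost of this last step is at most half the number of retreating points which remain. The critical points of the exposed vertices lie in no excursion, so they are still present and advancing.

Charge $\frac12$ to each of the $2n$ critical points of $h$. The cost of the collar is at most the total charge, less $1$ for each closing vertex and each unexposed turning circle, and less $\frac12$ for each exposed one. By Lemma 2.4 this is a sum over the turning vertices. Since $p(e)/2=\xi(e)+1-g(e)$, the term for $v$ is $s_v-g(e_v)$, increased by $\frac12$ if $v$ is exposed. So the collar costs at most $c(f|_{M_2})+\eta+\beta/2$. Adding $c(f|_{M_1})$ gives a height function on a copy of $M_1$ of cost at most $g(M)-1+\eta+\beta/2$.
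\end{proof}

\begin{thm}
Let $M=M_1\cup_TM_2$ be irreducible with incompressible toral boundary, where $T$ is an incompressible torus and $M_2$ is the exterior of a link in $S^3$.
\begin{enumerate}
\item Suppose $M_2$ contains no non-separating planar surface with boundary in $T$. Then $g(M_1)\leq g(M)+1$, and $g(M_1)\leq g(M)$ if $\partial M_2\neq T$.
\item If $\partial M_2\neq T$ and $M_1$ is also a link exterior, then $g(M_1)-1\leq\frac32(g(M)-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $f|_T$ is constant, then $g(M)\geq g(M_1)+g(M_2)-1\geq g(M_1)$. Suppose it is not. In case (1) there are no bad vertices, by Lemma 2.2, and Lemma 2.6 applies.

For (2) we may assume that $\R$ has a cycle, which can be directed in two ways. Let $k$ be the number of critical circles on the cycle at which both edges of the cycle lie on the same side. These are turning circles for either direction, and they include all bad vertices. Lemmas 2.2 and 2.4 give $k/2\leq c(f|_{M_2})$.

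Suppose a vertex were bad for both directions. A lift of $\gamma$ would arrive at its critical point on its first crossing of one edge, and leave on its last crossing of the next. Then these edges would be planar with $p=1$, which is impossible. So $\beta\leq k/2\leq c(f|_{M_2})$ for one of the directions. Finally $c(f|_{M_1})\geq0$ by Lemma 2.4 with the two sides exchanged, so $c(f|_{M_2})\leq g(M)-1$.
\end{proof}

\section{Books and weighted cycles}

\begin{definition}
Mark six points in a row on the boundary of a ball, and join them by trivial strings in the pairs $(1,6)$, $(2,3)$, $(4,5)$. The exterior $H$ of the strings is a handlebody. Its fundamental group is free on meridians $x,y,z$, and the standard loops $u_1,\dots,u_6$ around the points represent $z,y,y^{-1},x,x^{-1},z^{-1}$.

The element $u_2(u_3u_4)u_5(u_3u_4)^{-1}$ is represented by a simple closed curve enclosing the points $2$ and $5$. Suitably directed Dehn twists about the curves enclosing $\{1,2\}$ and $\{5,6\}$ replace $u_2$ by $u_1u_2u_1^{-1}$ and $u_5$ by $u_6^{-1}u_5u_6$. They carry our curve to a curve $\kappa\subset\partial H$ representing
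\[
\kappa(x,y,z)=(zyz^{-1})(y^{-1}x)(zx^{-1}z^{-1})(x^{-1}y).
\]
Let $Y$ be $H$ with a $2$-handle attached along $\kappa$. It is the exterior of a two-string tangle, whose {\em long string} is made by joining the strings with meridians $x$ and $y$.
\end{definition}

\begin{obs}
At the character $x,y\mapsto-1$, $z\mapsto\mu$, the Fox derivatives of $\kappa$ with respect to $x,y,z$ are
\[
1-\mu+1,\qquad \mu-1-1,\qquad 1+1-1-1.
\]
They all vanish when $\mu=2$. They do not vanish at the inverse character, where $\mu=\frac12$.
\end{obs}

\begin{definition}
A {\em weighted cycle} is a circle divided into $2q\geq6$ arcs, numbered in cyclic order, with integer weights $\omega=(\omega_1,\dots,\omega_{2q})$. Put $\omega_i^\pm=\max\{\pm\omega_i,0\}$ and $\omega^\pm=\sum_i\omega_i^\pm$.

The {\em book} $B_i$ is obtained from the solid torus $I\times I\times S^1$ by attaching $|\omega_i|$ {\em pages} along disjoint essential annuli in $\{1\}\times I\times S^1$. If $\omega_i>0$, each page is a copy of $H$ attached along $N(\kappa)$. If $\omega_i<0$, each page is a copy of $Y$ attached along the annulus around its long string. Let $A_i=\{0\}\times I\times S^1$, and let $m_i$ be its core.

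For $j=1,2$ let $g_j$ be the sum of $2\omega_i^++\omega_i^-$ over all $i\equiv j$ mod $2$. Let $Z_j$ be the boundary connected sum, formed away from the $A_i$, of the books with $i\equiv j$ and a handlebody of genus $g_{3-j}$. Let $\A_j\subset\partial Z_j$ be the union of its annuli $A_i$.
\end{definition}

\begin{lem}
There are a knot $J_0\subset S^3$ and a connected closed surface $\hat R$ meeting it in $2q$ points, such that $R=\hat R\cap E(J_0)$ cuts $E(J_0)$ into $Z_1$ and $Z_2$, and cuts $\partial E(J_0)$ into the meridional annuli $A_1,\dots,A_{2q}$ in this cyclic order. Moreover
\[
\xi(R)=-\chi(Z_j)=2\omega^++\omega^-+q-1 .
\]
\end{lem}

\begin{proof}
Attach a $2$-handle to $B_i$ along $A_i$. The solid torus becomes a ball $D^2\times I$, and level disks between the pages decompose the result as a boundary connected sum. Each summand is a copy of $Y$ if $\omega_i>0$, and a copy of $Y$ with its long string filled in if $\omega_i<0$. A tangle exterior lies in $S^3$ with handlebody complement. Hence the boundary connected sum of the filled books of parity $j$ lies in $S^3$ as the complement of a handlebody of genus $g_j$.

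Form the connected sum of these two copies of $S^3$ at points of the two boundary surfaces, joining the books of each to the handlebody of the other. We obtain a surface $\hat R\subset S^3$ of genus $g_1+g_2$, whose sides are the $Z_j$ with $2$-handles attached along $\A_j$. An isotopy of the gluing map matches the endpoints of the cocores of these handles in any prescribed way. Match them so that the cocores form one knot in the required order.
\end{proof}

For a character $\rho:H_1(Z)\to\mathbb C^*$, write $b_k(Z;\rho)$ for the dimension of the twisted homology group $H_k(Z;\rho)$. Our convention is that the second boundary map of a presentation complex is the matrix of Fox derivatives evaluated at $\rho$.

\begin{lem}
Given signs $\epsilon_i=\pm1$ for $i\equiv j$, there is a character $\rho$ of $Z_j$ with $\rho(m_i)=\epsilon_i$ such that $H_1(R;\rho)\to H_1(Z_j,\A_j;\rho)$ has rank at least
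\[
\xi(R)+\sum_{i\equiv j}\max\{\epsilon_i\omega_i,0\}-3q .
\]
\end{lem}

\begin{proof}
Up to homotopy $Z_j$ is a wedge of books and circles, so we can define $\rho$ on each book separately and make it trivial on the circles. If $\epsilon_i\omega_i\leq0$, use a character of $B_i$ with values $\pm1$ and $\rho(m_i)=\epsilon_i$. One exists because $\kappa$ is homologous to $y-x$ in $H$. This character is its own inverse.

If $\epsilon_i\omega_i=k>0$, use $x,y\mapsto-1$, $z\mapsto2$ on every page. According to the sign of $\omega_i$, the book has the homotopy type of the presentation complex of
\[
\langle m,x_l,y_l,z_l\mid\kappa(x_l,y_l,z_l)m^{\pm1}\rangle\quad\text{or}\quad\langle m,y_l,z_l\mid\kappa(m^{\pm1},y_l,z_l)\rangle,\qquad 1\leq l\leq k.
\]
By Observation 3.2, $b_2(B_i;\rho)$ is $k-1$ in the first case and $k$ in the second, while $b_2(B_i;\rho^{-1})=0$ in both. Therefore
\[
b_2(Z_j;\rho)-b_2(Z_j;\rho^{-1})\geq\sum_{i\equiv j}\max\{\epsilon_i\omega_i,0\}-q .
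\]
Now $b_1(Z_j;\rho)\geq-\chi(Z_j)+b_2(Z_j;\rho)$, and duality gives $b_1(Z_j,\partial Z_j;\rho)=b_2(Z_j;\rho^{-1})$. So the rank of $H_1(\partial Z_j;\rho)\to H_1(Z_j;\rho)$ is at least $\xi(R)+b_2(Z_j;\rho)-b_2(Z_j;\rho^{-1})$. Since $\A_j$ consists of $q$ annuli, replacing $\partial Z_j$ by $R$ lowers the rank by at most $q$, and so does passing to homology relative to $\A_j$.
\end{proof}

\section{Planar partitions}

We now modify $J_0$ so that a minimal genus Heegaard surface is forced to run parallel to $R$. The first lemma is a wave argument of the kind used in \cite{hempel}.

\begin{lem}
There are curves $\alpha_1,\alpha_2\subset R$, arbitrarily far apart in the curve complex of $R$, with the following properties. Each $\alpha_j$ bounds a disk in $\hat R$ which meets $J_0$ twice with the same sign, and $\alpha_j$ meets every compressing disk for $R$ in $Z_j$.
\end{lem}

\begin{proof}
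Let $\Delta_j$ be a maximal family of disjoint, non-isotopic curves in $R$ which bound compressing disks in $Z_j$. None is peripheral, because a meridian is non-zero in $H_1(E(J_0))$. Let $O_j$ be the set of projective measured laminations $\lambda$ whose intersection numbers satisfy $i(\lambda,d)<2i(\lambda,d')$ for all $d,d'\in\Delta_j$. This set is open, and Dehn--Thurston coordinates show that it is not empty.

Let $\alpha\in O_j$ be a curve, and let $d\notin\Delta_j$ bound a compressing disk in $Z_j$. Realize all curves as geodesics. By maximality $d$ crosses $\Delta_j$. An outermost arc of intersection of the disks gives an essential subarc $w\subset d$ in a component $Q$ of $R$ cut along $\Delta_j$, with both ends on one boundary curve, such that surgery of that curve along $w$ yields two compressing curves. By maximality both are isotopic into $\Delta_j$. So $Q$ is a pair of pants with all three cuffs in $\Delta_j$. The intersection numbers of $\alpha$ with the cuffs satisfy the strict triangle inequalities, so $\alpha\cap Q$ contains an arc joining each pair of cuffs. One of these arcs crosses $w$. Thus $\alpha$ meets every compressing disk.

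The attracting laminations of pseudo-Anosov maps are dense \cite{flp}. Choose such a map $\phi_j$, preserving each boundary curve, with attracting lamination in $O_j$. Let $\alpha_0$ enclose two punctures of the same sign, and take $\alpha_j=\phi_j^{n_j}(\alpha_0)$ with $n_2\gg n_1\gg0$. The distance tends to infinity with $n_2$ by \cite{masurminsky}.
\end{proof}

\begin{conv}
Take a bicollar $R\times[-2,3]\subset E(J_0)$ with $Z_1$ below it, and write $R_t=R\times\{t\}$. Let $X$ be obtained from $E(J_0)$ by removing the interiors of $N(\alpha_1)\times[-1,0]$ and $N(\alpha_2)\times[1,2]$. We can build $X$ from $Z_1$ by gluing on two copies of $T^2\times I$ along annuli, and then $Z_2$ along $R$. By Observation 1.2, $g(X)$ is bounded independently of the $\alpha_j$. We fix curves as in Lemma 4.1 whose distance exceeds $6g(X)+4$.

The two drilled curves form an unlink in $S^3$. Fill their boundary tori with trefoil exteriors, exchanging meridians and longitudes. The ambient manifold is again $S^3$, and $J_0$ becomes a knot which we call $J_\omega$.
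\end{conv}

Each $\alpha_j$ has linking number $\pm2$ with $J_0$, so $X$ is irreducible and has incompressible boundary. For $0<t<1$ the surface $R_t$ is incompressible in $X$. Indeed, $\alpha_j$ is not null-homotopic in $X$, so a compressing disk on the side of $Z_j$ could be surgered off the vertical annulus joining $R_t$ to the drilled copy of $\alpha_j$. This would contradict Lemma 4.1.

The next lemma adapts the spanning and splitting argument of \cite{jmm}. A {\em spine} of $R_t$ is a graph in its interior whose complement is a collar of the boundary.

\begin{lem}
There are a minimal genus Heegaard surface $\Sigma$ of $X$ and levels $0<t_1<t_2<1$ such that $\Sigma$ separates a spine of $R_{t_1}$ from a spine of $R_{t_2}$.
\end{lem}

\begin{proof}
Let $\Sigma_s$, $-1<s<1$, be the sweepout of a minimal genus splitting. By genericity, as in \cite{rubschar}, the critical points of $t$ on each $\Sigma_s$ are nondegenerate or of birth-death type, with at most two on any level. The set of $s$ for which a spine of some $R_t$, $0<t<1$, lies below $\Sigma_s$ is open and contains all $s$ near $1$. The corresponding set for spines above $\Sigma_s$ is open and contains all $s$ near $-1$. If these sets meet, we are done. Otherwise some $s$ lies in neither. Put $\Sigma=\Sigma_s$. For each regular value $t\in(0,1)$, the intersection $\Sigma\cap R_t$ then contains a curve which is essential and non-peripheral in $R$.

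Choose regular values $\tau_0<\dots<\tau_l$ with at most one critical value between consecutive ones, and such a curve $\gamma_i$ at each level $\tau_i$. Take $\tau_0$ and $\tau_l$ so close to $0$ and $1$ that $\Sigma\cap R_{\tau_0}$ misses $\alpha_1$ and $\Sigma\cap R_{\tau_l}$ misses $\alpha_2$. Consecutive curves are carried by components of a critical level, which are graphs with $\chi\geq-2$. Since $\chi(R)\leq-4$ they do not fill $R$, so their distance is at most $2$.

The $\gamma_i$ are disjoint in $\Sigma$, and they are essential there because $R_t$ is incompressible. So they fall into at most $3g(X)$ parallel families. Suppose $\gamma_i$ and $\gamma_{i'}$ cobound an annulus in $\Sigma$. A trivial circle of this annulus which lies in $R_{\tau_0}\cup R_{\tau_l}$ is also trivial in $R$. If all circles of intersection are trivial, replacing the disks which they bound shows that $\gamma_i$ and $\gamma_{i'}$ are isotopic in $R$. If not, the same argument applied to a subannulus shows that $\gamma_i$ is isotopic in $R$ to a curve of $\Sigma\cap(R_{\tau_0}\cup R_{\tau_l})$. Thus, apart from curves within distance $1$ of $\alpha_1$ or $\alpha_2$, the $\gamma_i$ represent at most $3g(X)$ isotopy classes. The distance from $\alpha_1$ to $\alpha_2$ is then at most $2(3g(X)+1)+2$, a contradiction.
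\end{proof}

For a $3$-manifold $L$, let $r(L)$ be the sum of $\operatorname{rank}\pi_1-1$ over its components. If a closed surface $F$ divides $X$ into submanifolds $L_1$ and $L_2$, not necessarily connected, put
\[
\Phi(F)=r(L_1)+r(L_2)-\xi(F).
\]

\begin{lem}
There is a decomposition $X=X_0\cup_TU$, where $U$ is a collar of $\partial N(J_0)$, and a surface $F$ as above with the following properties.
\begin{enumerate}
\item $\Phi(F)\leq g(X)+2$.
\item $F\cap T$ consists of meridians of $J_0$, and no component of $F\cap X_0$ or $F\cap U$ is a disk or a sphere.
\item For $j=1,2$, some component $G_j$ of $F\cap X_0$ cuts off from $X_0$ a copy of $Z_j$ with $\alpha_j$ drilled out. In this copy $G_j$ corresponds to $R$, and the part of $T$ corresponds to $\A_j$. The component $K_j$ of $L_j\cap X_0$ adjacent to $G_j$ lies in this copy.
\item Either $K_1\cap K_2=\emptyset$, or $K_1\cap K_2=G_1=G_2$.
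\end{enumerate}
\end{lem}

\begin{proof}
Start with the surface $\Sigma$ of Lemma 4.3, and let $R_j'\subset R_{t_j}$ be regular neighborhoods of the two spines, disjoint from $\Sigma$. Choose $U$ so that $R_{t_j}\cap X_0=R_j'$. Then $R_1'\cup R_2'$ cuts $X_0$ into drilled copies of $Z_1$ and $Z_2$ and a product $R\times I$. A genus $g$ compression body with $k$ tori as its negative boundary has rank $g+k$, so $\Phi(\Sigma)=g(X)+2$.

Surgery along a disk, whether essential or not, does not increase $\Phi$. To see this, suppose the disk lies in $L_1$. Then $r(L_1)$ drops by one, by Grushko's theorem, and $\xi(F)$ also drops by one. The other side gains a $2$-handle, so $r(L_2)$ does not increase. Deleting a sphere which bounds a ball component of $L_1$ or $L_2$ leaves $\Phi$ unchanged.

Surger along innermost disks in $T$ until all curves of $F\cap T$ are essential in $T$. These disks miss the meridians $\partial R_j'$, and the remaining curves are meridians. Next compress $F$ inside $R\times I$ as far as possible. No disk component can appear, because meridians are homologically non-trivial. Since $X$ is irreducible, we can delete the spheres, innermost first. Throughout, $R_j'$ remains in $L_j$.

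An incompressible surface in $R\times I$ with boundary in $R\times\{1\}$ is parallel into $R\times\{1\}$ \cite[Proposition 3.1]{waldhausen}. Hence every component of $F\cap(R\times I)$ is a boundary-parallel annulus or a parallel copy of $R$. There is at least one copy of $R$, since $F$ separates $R_1'$ from $R_2'$. Let $G_j$ be the copy nearest to $R_j'$. Then $K_j$ is the component of $L_j\cap X_0$ containing $R_j'$, and (3) and (4) follow.
\end{proof}

\begin{definition}
A partition of the $2q$ arcs into blocks is {\em planar} if the arcs in each block have the same parity, and chords joining arcs of one block never cross chords joining arcs of another. The {\em defect} of $\omega$ is
\[
\delta(\omega)=\min_{\pi}\ \sum_{b\in\pi}\max\Big\{0,-\sum_{i\in b}\omega_i\Big\},
\]
where $\pi$ ranges over the planar partitions. Note that $\delta(\omega)\leq\omega^-$ and that $\delta(n\omega)=n\delta(\omega)$ for $n\geq0$.
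\end{definition}

Write $T=S^1\times m$, where $m$ is an oriented meridian. A {\em relation} in $L_j$ is an integer combination of cores of the annuli $K_j\cap T$ which is null-homologous in $L_j$. If $G_1=G_2$, then $\partial G_1$ cuts $S^1$ into $2q$ arcs, which correspond to the annuli $A_i$.

\begin{lem}
If $G_1=G_2$, there is a planar partition such that the coefficients of every relation, in $L_1$ or in $L_2$, sum to zero over each block.
\end{lem}

\begin{proof}
Regard $F\cap T$ as a finite subset of $S^1$. Each component $G\neq G_1$ of $F\cap X_0$ separates $X_0$, since it can be capped off with meridian disks to give a closed surface in $S^3$. The side of $G$ which does not contain $G_1$ meets $T$ in annuli, and we call the corresponding intervals of $S^1$ {\em inner}. Each component of $F\cap U$ separates $U$, since $H_2(U,T)=0$. Its side which does not contain $\partial N(J_0)$ similarly determines {\em outer} intervals. Two intervals of the same kind are nested or disjoint. The inner intervals miss $\partial G_1$ and the cores of the annuli $K_j\cap T$.

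Draw $S^1$ in the plane. Join the ends of each outer interval by an arc in the disk bounded by $S^1$, and join the ends of each inner interval by an arc running beside that interval outside the disk. These arcs can be chosen with disjoint interiors. Each point of $\partial G_1$ is an end of one arc, and every other point of $F\cap T$ is an end of two. So they form circles and disjoint paths, and the paths match the points of $\partial G_1$ in pairs. No inner interval covers a point of $\partial G_1$, so this matching is realized by disjoint chords. The regions between the chords define a planar partition.

Let $u$ be a relation. Its linking number with $J_0$ is zero, so its coefficients sum to zero. Hence it bounds a $2$-chain in $T$, whose multiplicity is a step function $\sigma$ on $S^1$ which jumps by the coefficients of $u$. Let $a$ and $a'$ be matched points. Realize each arc of the path between them in the component of $F\cap X_0$ or $F\cap U$ which defined it, and close up in $G_1$. This gives a loop $\ell\subset F$. Since $u$ bounds in $L_j-F$, its linking number with $\ell$ is zero. On the other hand $\sigma$ is constant on each inner interval, so the intersection number of $\ell$ with the $2$-chain in $T$ is $\pm(\sigma(a)-\sigma(a'))$. Thus the coefficients of $u$ sum to zero on each side of every chord, and therefore over each region.
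\end{proof}

\begin{thm}
For every weighted cycle, $t(J_\omega)\geq3\omega^++\omega^-+\delta(\omega)-5q-8$.
\end{thm}

\begin{proof}
Take $F$ as in Lemma 4.4. If $G_1=G_2$, take the partition of Lemma 4.6, and put $\epsilon_i=-1$ on the blocks of negative total weight and $\epsilon_i=1$ on the others. If $G_1\neq G_2$, put $\epsilon_i=1$ for all $i$. Let $\rho_j$ be the character of $Z_j$ given by Lemma 3.5, and let $d_j$ be the rank estimated there.

By the Mayer--Vietoris sequence, every element of the kernel of $H_1(K_j)\to H_1(L_j)$ is represented by a relation. Our choice of signs makes $\rho_j$ trivial on relations. As $\mathbb C^*$ is divisible, $\rho_j|_{K_j}$ extends to a character of $L_j$. We use these coefficients from now on.

The kernel of $H_1(K_j)\to H_1(L_j)$ is again carried by $K_j\cap T\subset\A_j$, and $K_j$ contains $G_j$. So this map has rank at least $d_j$. Also $H_3(L_j,K_j)=0$, by excision, because the frontier of $K_j$ in $L_j$ consists of annuli. The exact sequence of the pair now gives
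\begin{align*}
r(L_j)\geq b_1(L_j)-b_0(L_j)&\geq d_j+b_1(L_j,K_j)-b_0(L_j,K_j)-b_0(K_j)\\
&\geq d_j-\chi(L_j,K_j)-1\\
&=d_j+\xi(F)-\xi(F\cap K_j)-1 .
\end{align*}
Every component of $F\cap X_0$ and $F\cap U$ has $\xi\geq0$. Adding the two inequalities therefore yields
\[
\Phi(F)\geq d_1+d_2-\xi(K_1\cap K_2)-2 .
\]
If $G_1=G_2$, then $\xi(K_1\cap K_2)=\xi(R)$ and $\sum\max\{\epsilon_i\omega_i,0\}\geq\omega^++\delta(\omega)$. Otherwise $K_1\cap K_2$ is empty, this sum is $\omega^+$, and we use $\xi(R)\geq\omega^-\geq\delta(\omega)$. In both cases
\[
g(X)+2\geq\Phi(F)\geq\xi(R)+\omega^++\delta(\omega)-6q-2 .
\]
A trefoil exterior contains no non-separating planar surface, since its longitudinal filling is a torus bundle. Two applications of Theorem 2.7(1) give $g(E(J_\omega))\geq g(X)-2$. The theorem follows from the value of $\xi(R)$ in Lemma 3.4.
\end{proof}

\section{Channels}

\begin{definition}
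Let $S$ be a connected planar surface with boundary curves $\partial_1S,\dots,\partial_pS$, where $p\geq3$. A {\em channel} is a copy of $S\times I$ attached to a knot exterior by identifying $\partial S\times I$ with disjoint meridional annuli. These annuli lie over $p$ disjoint arcs of the knot, called {\em strands}, each of which is parameterized by $I$ in one of the two directions.

A weighted cycle is {\em adapted} to the channel if there are a subdivision $I=I_1\cup\dots\cup I_e$ and integers $k_\nu\geq0$ with the following property. The $p$ copies of $I_\nu$ are arcs of the cycle, all of the same parity. One of them has weight $-k_\nu$ and the others have weight $k_\nu$. The arcs outside the strands have weight zero.
\end{definition}

\begin{lem}
Attach a page $Y$ to $S\times I$ along $\partial_1S\times I$, and a page $H$ along each of the other annuli $\partial_iS\times I$. The result is obtained from a collar of $S\times\{0\}$ by attaching $1$-handles and $p-1$ two-handles.
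\end{lem}

\begin{proof}
Write $Y$ as a copy $H_0$ of $H$ together with a $2$-handle. The annulus around the long string is the union of three consecutive annuli, the first and last of which surround two of the trivial strings of $H_0$. Reparameterize $I$ as $[0,3]$ so that these three annuli are $\partial_1S\times[0,1]$, $\partial_1S\times[1,2]$ and $\partial_1S\times[2,3]$. Shrink the attaching annuli of the other pages so that they lie over $[2,3]$.

Since $S$ is planar, the annuli $\partial_iS\times[2,3]$ with $i\geq2$ are longitudinal in distinct solid torus summands of the handlebody $S\times[2,3]$. So the union $H_1$ of $S\times[2,3]$ with the $p-1$ pages $H$ is a handlebody. In the same way $\partial_1S\times[0,1]$ and $\partial_1S\times[2,3]$ are longitudinal in two of the three solid torus summands of $H_0$. Hence $(S\times[0,1])\cup H_0\cup H_1$ is the boundary connected sum of $S\times[0,1]$, a solid torus and $H_1$, formed away from $S\times\{0\}$. Only $1$-handles have been used so far.

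Now attach the $2$-handle of $Y$. It remains to attach $S\times[1,2]$ along $S\times\{1,2\}$ and $\partial_1S\times[1,2]$. The surface $S$ is a collar of $\partial_1S$ with $p-2$ bands, and each band contributes one $2$-handle.
\end{proof}

\begin{prop}
If $\omega$ is adapted to a channel, then $E(J_\omega)\cup(S\times I)$ has a handle decomposition with $c_1-c_0\leq3\omega^++\omega^-+C$, where $C$ depends only on $q$.
\end{prop}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $q$; note that $pe\leq2q$. The union of $S\times I_\nu$ with the $p$ books adjacent to it is a stack of $k_\nu$ copies of the manifold of Lemma 5.2. So it is a handlebody with $(p-1)k_\nu$ two-handles attached. Let $\tilde Z_j$ be the union of $Z_j$ with the pieces $S\times I_\nu$ attached to it. It is obtained from such stacks and from handlebodies by adding $1$-handles. Thus it has a handle decomposition with no $3$-handles and with $n_j$ two-handles, where $n_1+n_2=\sum(p-1)k_\nu=\omega^+$.

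Begin with $\tilde Z_1$. Here $c_1-c_0=n_1-\chi(\tilde Z_1)$, which exceeds $n_1+2\omega^++\omega^-$ by a bounded amount. Glue on the two trefoil exteriors along the annuli $N(\alpha_j)$, using a bounded number of handles. It remains to glue on $\tilde Z_2$. The part of $\partial\tilde Z_2$ which is not glued is a union of boundedly many annuli and copies of $S$, so a bounded number of handles completes a collar of $\partial\tilde Z_2$. Finally attach the handles of $\tilde Z_2$ upside down. Exactly $n_2$ of them are $1$-handles.
\end{proof}

\begin{lem}
If $p$ is odd, some weighted cycle adapted to the channel has positive defect.
\end{lem}

\begin{proof}
Put $d=p(p^p+1)$, choose an even number $l>pd$, and divide $I$ into $e=dl+1$ intervals. Let each gap between strands be a single arc, so that $2q=p(e+1)$. Since $e$ is odd, we can number the arcs so that every copy of $I_\nu$ has the parity of $\nu$. Put $k_e=0$, and divide the other intervals into $d$ consecutive groups of $l$. The $p$ copies of the $s$th group are the {\em runs of type $s$}. For $I_\nu$ in this group put
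\[
k_\nu=(2q)^s\ \text{ if $\nu$ is odd},\qquad k_\nu=(2q)^{d-s}\ \text{ if $\nu$ is even},
\]
and place the negative weight on the strand whose number is congruent to $s$ mod $p$.

Suppose some planar partition has no block of negative total weight. A block has fewer than $2q$ arcs, so each negative arc has a {\em partner} in its block whose weight is positive and at least as large in absolute value. The partner of an odd arc of type $s$ has type at least $s$, and the partner of an even arc of type $s$ has type at most $s$.

Consider the negative run of type $s$. Consecutive arcs lie in different blocks, so the chords to their partners do not cross. The $l$ partners therefore move monotonically along the complement of the run. There are only $pd$ runs, so two consecutive partners lie in the same run, and this run must have type $s$. Let $\psi(s)$ be its strand. We have found two runs of type $s$, on the distinct strands $s$ mod $p$ and $\psi(s)$, which are joined both by an odd chord and by an even chord. The pairs of runs found for different types cannot cross, since an odd chord never crosses an even one.

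By the choice of $d$ there are $0\leq a<a'\leq p^p$ such that $\psi(ap+i)=\psi(a'p+i)$ for all $1\leq i\leq p$. The two-element sets $\{i,\psi(ap+i)\}$ cover the $p$ strands. As $p$ is odd, two of them, say those for $i<i'$, have exactly one strand in common. On that strand the runs of types $ap+i$, $ap+i'$ and $a'p+i$ occur in this order. The first and last are joined to one strand, and the middle one is joined to a different strand. Two of these three chords must cross, which is a contradiction.
\end{proof}

\section{The Main Result}

\begin{thm}
Let $P\subset V$ be a pattern, and regard $S^1\times S^2$ as the double of $V$.
\begin{enumerate}
\item If $P$ meets every non-separating sphere in $S^1\times S^2$, then $t(P(J))\geq t(J)$ for every knot $J$.
\item If not, there are $\varepsilon>0$ and knots $J_n$ such that $t(J_n)\to\infty$ and $t(P(J_n))\leq(1-\varepsilon)t(J_n)$.
\item In either case, $t(P(J))\geq\frac23t(J)$ for every knot $J$.
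\end{enumerate}
\end{thm}

\begin{proof}
Let $M_2$ be the exterior of $P$ in $V$. For (1) and (3) we may assume that $J$ is non-trivial, so that $T=\partial V$ is incompressible in $E(P(J))=E(J)\cup_TM_2$. Part (3) is Theorem 2.7(2). Suppose $M_2$ contains a non-separating planar surface with boundary in $T$. Its boundary is non-zero in $H_1(T)$ and zero in $H_1(V)$, so the essential boundary curves are meridians of $V$. It therefore caps off to a non-separating sphere which misses $P$. Hence (1) follows from Theorem 2.7(1).

For (2), take a non-separating sphere which misses $P$, and isotope it to meet the second copy of $V$ in $p$ meridian disks. Then $p$ is odd, and $p\neq1$ because $P$ does not lie in a ball in $V$. The rest of the sphere is a planar surface $S\subset M_2$, and $N(S)$ is a channel for every companion. Choose $\omega$ by Lemma 5.4, and put $J_n=J_{n\omega}$ and $a=3\omega^++\omega^-$. The exterior of $P(J_n)$ is obtained from $E(J_n)\cup N(S)$ by gluing on the fixed manifold $\overline{M_2-N(S)}$. By Proposition 5.3, Observation 1.2 and Theorem 4.7, there is a constant $C$, independent of $n$, such that
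\begin{equation}\label{gap}
t(P(J_n))\leq an+C,\qquad t(J_n)\geq(a+1)n-C .
\end{equation}
Discarding finitely many of the $J_n$ proves (2).
\end{proof}

It remains to see that the second case occurs. We use a theorem of Myers \cite{myers}: in a connected $3$-manifold with no spheres in its boundary, every non-empty properly embedded $1$-manifold is homotopic rel boundary to one whose exterior is irreducible and has incompressible boundary. We also use the following consequence of the usual innermost disk and outermost arc arguments.

\begin{obs}
Let $S$ be a properly embedded surface in a $3$-manifold $W$. Suppose that $W$ cut along $S$ has incompressible boundary, in which the copies of the curves of $\partial S$ are essential. Then $\partial W$ is incompressible.
\end{obs}

\begin{prop}
There are a pattern $P$, knots $J_n$ and a constant $C$ such that $t(P(J_n))\leq14n+C$ and $t(J_n)\geq15n-C$ for all $n\geq1$.
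\end{prop}

\begin{proof}
Join three consecutive meridian disks of $V$ by two tubes. The result is a non-separating pair of pants $S$, and $V$ cut along $S$ has connected boundary of genus two. Choose a knot $P$ in this manifold whose exterior has incompressible boundary. By Observation 6.2, $\partial V$ is incompressible in $V-P$, so $P$ is a pattern.

The three strands of the channel $N(S)$ have directions $+,-,+$. With $e=2$, the weighted cycle
\[
\omega=(-1,1,0,1,1,0,1,-1,0,0)
\]
is adapted to it: the copies of $I_1$ are the arcs $1,5,7$ and the copies of $I_2$ are the arcs $2,4,8$. If no block had negative total weight, the arc $1$ would share a block with $5$ or $7$, and the arc $8$ would share a block with $2$ or $4$. These chords cross, so $\delta(\omega)\geq1$. Since $\omega^+=4$ and $\omega^-=2$, the inequalities \eqref{gap} hold with $a=14$.
\end{proof}

This disproves Schirmer's conjecture for tori. The same companions give closed counterexamples in every genus.

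\begin{cor}
For all $g\geq1$ and $k\geq0$ there is a closed $3$-manifold $M=M_1\cup_FM_2$, where $F$ is a closed, connected, incompressible surface of genus $g$, such that $g(M_1)\geq g(M)+k$.
\end{cor}

\begin{proof}
For $i\geq2$, use Myers' theorem to drill $i-1$ arcs from a solid torus, with endpoints off a longitudinal annulus $A$, so that the resulting manifold $Q_i$ has incompressible boundary. Take $J_n$ and $S$ from Proposition 6.3. If $g=1$ let $M_1=E(J_n)$. Otherwise form $M_1$ by gluing $A\subset Q_g$ to a meridional annulus of $E(J_n)$ disjoint from the channel. Then $F=\partial M_1$ is connected and has genus $g$. We recover $E(J_n)$ from $M_1$ by attaching $2$-handles, so $g(M_1)\geq15n-C$.

The boundary of $M_1\cup(S\times I)$ is connected and has genus $g+1$. Glue $Q_{g+1}$ to it to obtain $M$, so that $M_2=(S\times I)\cup Q_{g+1}$. Observation 6.2, applied to $A\subset M_1$ and to $S\subset M_2$, shows that $F$ is incompressible. By Proposition 5.3 and Observation 1.2, $g(M)\leq14n+C'$ with $C'$ independent of $n$. Now take $n$ large.
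\end{proof}

Our arguments do not determine the sharp constant in Theorem 6.1(3). The infimum of $t(P(J))/t(J)$, over all patterns and all non-trivial companions, lies between $\frac23$ and $\frac{14}{15}$.

\begin{ques}
What is the value of this infimum?
\end{ques}

\end{document}
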